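\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vtr}{V^{\mathrm{tr}}}
\newcommand{\Vop}{V^{\mathrm{op}}}
\newcommand{\Van}{V^{\mathrm{an}}}

\title{Asymmetric Rationality with Hidden Memory:\\ Full Learning from a Biased Sender}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver with finitely many memory states learns from a rational sender who wants approval and decides when the evidence stops. Liu and Miao (2026) found the receiver's optimal payoff when the sender observes his memory: it is that of a non-strategic learner with one state fewer. They left open the case in which she observes only the signals. We show that in this case nine memory states bring the receiver arbitrarily close to his full-information payoff, for every prior and every informative signal structure. Three states do not. If he can also commit to public announcements, three states suffice and two do not. The protocols use the sender's stopping decision as a clock, and they extend to any finite decision problem in which the sender ranks a status quo last.
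\end{abstract}

\section{Introduction}

A decision-maker with limited memory is easy to manipulate when the party supplying his evidence also chooses when the evidence stops. A firm seeking approval can commission studies until the regulator happens to be favorably disposed, and then ask for a ruling. To do so, however, the firm must know when that moment has come. How much of the cost of bounded rationality is due to this knowledge? What should a decision-maker with little memory reveal about his state of mind?

\citet{LM} provide a framework for these questions. A receiver commits to an automaton with $m$ memory states. An informed sender, who always prefers one of two actions, feeds it i.i.d.\ signals for as long as she likes. For a sender who observes the memory state, their main theorems show that protocols with two absorbing decisions are optimal, and that the receiver's value equals the \citet{HC} value for $m-1$ states. His probability of error is therefore bounded away from zero for each $m$. In their Section~7 they also define the game in which the sender observes only the signals. They note that hiding the memory might help, and they show that their value remains a guarantee there. To our knowledge, this guarantee is the best result available for that game.

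We determine the value of that game for every $m\geq 9$: it is the full-information payoff (Theorem~\ref{thm:opaque}). The number nine does not depend on the prior, on the quality of the signals, or on the desired accuracy. In particular, nine hidden states facing a biased sender outperform any finite number of states facing a non-strategic source.

We then let the receiver choose what to disclose. If his protocol can make public announcements, full learning is possible if and only if $m\geq3$ (Theorem~\ref{thm:announce}). Without announcements, three states are not enough (Theorem~\ref{thm:three}). We do not determine the exact threshold in that case; it lies between four and nine. Finally, the constructions extend to many states of nature, many actions, and state-dependent sender preferences (Theorem~\ref{thm:general}).

The mechanism is a division of labor. The receiver privately guesses the state of nature and puts the guess on trial. Each signal may end the trial, and a wrong guess fails slightly faster than a right one. A guess that survives a long trial is almost surely right, but the receiver has no memory to measure length. The sender does. Because the guess is initially unlikely to favor her, she prefers a long trial when the truth is on her side. When it is not, no length helps her. This reasoning requires that she not see the guess.

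Several ingredients have a history. \citet{Cover} showed that a finite memory equipped with a free clock can learn perfectly by comparing two exponentially unlikely events, and \citet{Kop} found the minimal memory size. Without a clock, perfect learning is impossible \citep{HC}; see \citet{Wilson} for the behavioral consequences. \citet{GO} used competing survival probabilities, an idea also found in \citet{Fre}, to build a probabilistic automaton whose value jumps when a transition probability crosses a threshold. Our rounds of opening, waiting, and closing follow the version of that automaton in \citet{FGHO}. In those automata a controller writes the input word. Our sender can only wait for a random word, so the receiver must let her find the control sequences she needs while preventing her from finding misleading evidence. That private coins can strengthen a finite-state verifier is known from \citet{DS}, for interactive proofs. Recently, \citet{MP} studied finite-memory testing against an adversary who selects the sampling distributions rather than the stopping time; there the Hellman--Cover form of the error exponent survives.

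\section{Model}\label{sec:model}

\subsection{Basic Setup}

The environment is that of \citet{LM}. The sender (she) knows $\theta\in\{H,L\}$, where $\Pr(\theta=H)=p\in(0,1)$. The receiver (he) chooses $H$ or $L$ and earns $1$ if his action matches $\theta$. The sender earns $1$ if he chooses $H$, which we call \emph{approval}. All other payoffs are $0$. Signals $s_0,s_1,\ldots$ are i.i.d.\ draws from $\pi^\theta$ on a finite set $S$. The two distributions are distinct and have full support. Write
\[
\underline\pi=\min_{\theta,s}\pi^\theta(s),\qquad
\bar\ell=\max_s\frac{\pi^H(s)}{\pi^L(s)},\qquad
\underline\ell=\min_s\frac{\pi^H(s)}{\pi^L(s)},\qquad
\gamma=\bar\ell/\underline\ell .
\]

The receiver commits to a \textbf{protocol} $\Pi=(f,g,a)$ on a set $M$ of $m\geq2$ memory states. It consists of a transition rule $f:M\times S\to\Delta(M)$, an initial distribution $g$, and approval probabilities $a:M\to[0,1]$. Let $m_t$ be the memory state after $t$ signals. The sender knows $\Pi$, and in each period she either generates a signal or stops. The game ends when she stops or when the memory reaches an absorbing state, and $a$ is then applied. There is no discounting, and a game that never ends pays zero to both players.

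We compare three information structures. In each, the sender's strategy may depend on $\theta$ and on everything she has observed.
\begin{itemize}
\item \textbf{Transparent.} She observes the signals and the memory states.
\item \textbf{Opaque.} She observes the signals only. This is the signal-history-only game of \citet[Section~7]{LM}.
\item \textbf{Announcements.} The receiver also chooses a finite message set $R$, and $f$ and $g$ take values in $\Delta(M\times R)$. She observes the signals and the messages. The receiver keeps no record of his messages. This case contains the other two.
\end{itemize}

\subsection{Expected Payoffs}

Once an absorbing state is reached, the sender's decisions have no effect. We may therefore let the process run forever, and her value in state $\theta$ is
\[
v_\theta(\Pi)=\sup_\tau \E^\theta\,a(m_\tau),
\]
where $\tau$ ranges over bounded stopping times of her observations. Private randomization does not raise this supremum. Under any best response the receiver earns at most
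\[
U(\Pi)=p\,v_H(\Pi)+(1-p)\bigl(1-v_L(\Pi)\bigr),
\]
with equality if the game ends almost surely. Let $\Vtr_m$, $\Vop_m$, and $\Van_m$ be the suprema of $U$ over $m$-state protocols in the three cases. All three are nondecreasing in $m$, since unreachable states can be added.

Our constructions raise no question of existence or selection. Each is absorbed with a fixed probability $\delta>0$ in every period, so the game ends almost surely. The sender's payoff is then a uniform limit of polynomials in her stopping probabilities, hence continuous on a compact strategy space, and a best response exists. Every best response gives the receiver $U(\Pi)$.

The benchmark is Theorem~2 of \citet{LM}. With $\bar p=\max\{p,1-p\}$, $\underline p=1-\bar p$, and $\kappa=\bar p/\underline p$, it states that
\begin{equation}\label{eq:LM}
\Vtr_m=\bar p+\underline p\,\frac{(\gamma^{(m-2)/2}-\sqrt\kappa)^2}{\gamma^{m-2}-1}
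\quad\text{if }\gamma^{m-2}>\kappa,
\qquad \Vtr_m=\bar p\quad\text{otherwise.}
\end{equation}
Thus $\Vtr_m<1$ for every $m$, and $\Vtr_m\leq\Vop_m\leq\Van_m$.

\section{Examples}\label{sec:examples}

The first example shows that \eqref{eq:LM} can already fail in the opaque game with two states.

\begin{example}\label{ex:two}
Let $p=\frac12$, $S=\{h,l\}$, and $\pi^H(h)=\pi^L(l)=q>\frac12$. One memory state approves and the other rejects, and the memory starts in the rejecting state. Signal $h$ swaps the two states, and signal $l$ redraws the state uniformly. If the first signal is $h$, the sender stops and is approved. If it is $l$, her belief is uniform forever. Hence $v_H=\frac{1+q}2$ and $v_L=\frac{2-q}2$, so $U=\frac12+\frac{2q-1}4>\Vtr_2=\frac12$.
\end{example}

The second example contains the main idea.

\begin{example}\label{ex:three}
The receiver has two working states, $z_H$ and $z_L$, and approves only in $z_H$. He draws his state privately, with small odds $\epsilon$ in favor of $z_H$. In state $z_b$, on signal $s$, he stays put and silent with probability $\pi^b(s)^\eta$, where $\eta$ is small. Otherwise he announces a restart and draws again. If $I$ is the set of periods since the last restart, the sender's odds that the memory is in $z_H$ are
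\[
\epsilon\,\Bigl(\prod_{t\in I}\frac{\pi^H(s_t)}{\pi^L(s_t)}\Bigr)^{\eta}.
\]
In state $H$, a silence of length $K/\eta$ makes these odds large when $K$ is a large constant. She can expect such a silence within a time of order $1/\eta$. In state $L$, the odds drift down. To raise them she needs a misleading stretch of signals, and the wait for one is exponential in $1/\eta$. A third state, absorbing and rejecting, is entered at a rate between these two time scales. It costs her almost nothing in state $H$ and defeats her in state $L$.
\end{example}

Without announcements, the sender does not know when a trial began. We will let her open trials by waiting for a long run of one signal, and close them by waiting for a long run of another. The receiver cannot count the length of a run. He can, however, require two unlikely transitions within a single run, an event that ordinary stretches of signals almost never produce.

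\section{Structure of Near-Optimal Protocols}\label{sec:structure}

\subsection{Trial Protocols}

Fix a finite set $B$ of \emph{labels}, a full-support distribution $\omega\in\Delta(B)$, and \emph{scores} $\phi_b:S\to(0,1)$ for $b\in B$. Fix two distinct signals $h$ and $l$. For an integer $n\geq2$, set
\begin{equation}\label{eq:scales}
\mu=n^{-5},\qquad \eta=n^{-7},\qquad \rho=n^{-8},\qquad \delta=\exp(-n^{13/2}).
\end{equation}
Both protocols below have an absorbing \emph{expiry} state $d$. In every period, the memory moves to $d$ with probability $\delta$ and otherwise follows the rules of a \emph{core}.

\begin{definition}
The core of the \textbf{announced trial protocol} has states $z_b$, $b\in B$, with initial label drawn from $\omega$. On signal $s$, state $z_b$ is retained in silence with probability $\phi_b(s)^\eta$. Otherwise a restart is announced and the label is redrawn from $\omega$.
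\end{definition}

\begin{definition}
The core of the \textbf{silent trial protocol} has \emph{idle} states $o,o'$ and, for each $b\in B$, \emph{trial} states $y_b,y_b'$ and a \emph{verdict} state $z_b$. It starts in $o$. On signal $s$ it moves as follows, staying put whenever no move is specified.
\begin{enumerate}
\item[(i)] From $o$: if $s=l$, it moves to $o'$ with probability $\mu$.
\item[(ii)] From $o'$: if $s\neq l$, it moves to $o$. If $s=l$, then with probability $\mu$ it \emph{opens} a trial, by drawing $b$ from $\omega$ and moving to $y_b$.
\item[(iii)] From $y_b$ or $y_b'$: with probability $1-\phi_b(s)^\eta$ the trial \emph{fails} and it moves to $o$. Conditional on no failure:
\begin{itemize}
\item from $y_b$, if $s=h$, it moves to $y_b'$ with probability $\mu$;
\item from $y_b'$, if $s\neq h$, it moves to $y_b$; if $s=h$, then with probability $\mu$ it \emph{closes} the trial by moving to $z_b$.
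\end{itemize}
\item[(iv)] From $z_b$: it moves to $o$ with probability $\rho$.
\end{enumerate}
\end{definition}

Counting $d$, the announced protocol has $|B|+1$ states. The silent protocol is opaque and has $3|B|+3$ states. The \textbf{binary specification} is $B=\{H,L\}$, $\phi_b=\pi^b$, and $\omega_H/\omega_L=\epsilon$, with approval in $z_H$ and rejection everywhere else. It uses three and nine states, respectively.

Either protocol can be realized by running its core forever and drawing an independent geometric expiry time. Let $P_t(b)$ be the probability that the core is in $z_b$ after $t$ signals, given the sender's observations of the core. This function of the history does not depend on $\theta$. If she follows a stopping rule $\tau$, the game ends in $z_b$ with probability
\begin{equation}\label{eq:end}
\E^\theta\bigl[(1-\delta)^\tau P_\tau(b)\bigr],
\end{equation}
where the integrand is zero if $\tau=\infty$.

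\subsection{Deterring Manipulation}

For $\xi:S\to(0,\infty)$ and a possibly empty interval of periods $I$, write $\xi(I)=\prod_{t\in I}\xi(s_t)$. The first lemma says that the signals affect the relative likelihood of the verdicts only through the scores. All omitted proofs are in the appendix.

\begin{lemma}\label{lem:weights}
In either trial protocol, for every observed history of length $t$ there are numbers $\alpha_I\geq0$, indexed by the intervals $I\subseteq\{0,\ldots,t-1\}$, such that
\[
P_t(b)=\omega_b\sum_I\alpha_I\,\phi_b(I)^\eta\qquad\text{for all }b\in B.
\]
\end{lemma}

The second lemma says that no stretch of misleading evidence available before expiry is strong enough to matter.

\begin{lemma}\label{lem:max}
If $\sum_s\pi^\theta(s)\xi(s)^{1/2}\leq1$, then
\[
\E^\theta\Bigl[\sup_{t\geq0}\,(1-\delta)^t\max_{I\subseteq\{0,\ldots,t-1\}}\xi(I)^\eta\Bigr]\leq\delta^{-4\eta}=e^{4/\sqrt n}.
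\]
\end{lemma}

\begin{proposition}\label{prop:deter}
Under the binary specification, either trial protocol has $v_L\leq\epsilon\,e^{4/\sqrt n}$.
\end{proposition}

\begin{proof}
Let $\xi=\pi^H/\pi^L$. By Lemma~\ref{lem:weights}, $P_t(H)\leq\epsilon\,P_t(L)\max_I\xi(I)^\eta\leq\epsilon\max_I\xi(I)^\eta$. Since $\sum_s\pi^L(s)\xi(s)^{1/2}=\sum_s\sqrt{\pi^H(s)\pi^L(s)}\leq1$, the claim follows from \eqref{eq:end} and Lemma~\ref{lem:max}.
\end{proof}

\subsection{Obtaining the Right Verdict}

\begin{proposition}\label{prop:obtain}
Fix $\theta$, $B$, $\omega$, and the scores. Suppose $b^*$ is the unique minimizer of
\[
c_b=-\sum_s\pi^\theta(s)\ln\phi_b(s).
\]
In either trial protocol, the supremum over the sender's strategies of the probability that the game ends in $z_{b^*}$ converges to $1$ as $n\to\infty$.
\end{proposition}

We outline the argument for the silent protocol.
\begin{enumerate}
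\item A run of $n^6$ signals $l$ opens a trial, and a run of $n^6$ signals $h$ closes one, with probability near one. Ordinary signals do either at a rate of order $\mu^2=n^{-10}$.
\item A \emph{round} consists of an opening run, $Kn^7$ ordinary signals, and a closing run. It yields verdict $b$ with probability about $\omega_be^{-Kc_b}$, and otherwise returns the memory to idle. For large $K$, nearly all verdicts are $b^*$.
\item The sender waits for $N$ consecutive rounds, with $N$ large enough to make some verdict likely. Verdicts last about $n^8$ periods, so they outlive the $N$ rounds. A preliminary stretch of $n^9$ ordinary signals erases any old verdict.
\item Only the runs are atypical, so the wait is $\exp(O(n^6))$. Expiry takes about $\exp(n^{13/2})$ periods.
\end{enumerate}
By contrast, the bound in Lemma~\ref{lem:max} stays near one as long as $\ln(1/\delta)$ is small relative to $1/\eta=n^7$. The expiry rate is placed in the gap between $n^6$ and $n^7$.

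\section{Payoff Characterization}\label{sec:payoffs}

\begin{theorem}\label{thm:opaque}
Let $m\geq9$. For every $\varepsilon>0$ there is an opaque $m$-state protocol against which the sender has a best response, and under every best response the receiver chooses correctly with probability at least $1-\varepsilon$ in each state of nature. Hence $\Vop_m=1$.
\end{theorem}

\begin{proof}
Use the silent trial protocol with the binary specification and $\epsilon=\varepsilon/2$. Under $\theta=H$, the difference $c_L-c_H$ is the relative entropy of $\pi^H$ with respect to $\pi^L$, which is positive. So $v_H\to1$ as $n\to\infty$, by Proposition~\ref{prop:obtain}. By Proposition~\ref{prop:deter}, $v_L\leq\varepsilon$ for large $n$.
\end{proof}

The supremum is not attained, because full support makes $v_L$ positive whenever $v_H$ is. When the receiver designs what the sender observes, we obtain the exact memory threshold.

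\begin{theorem}\label{thm:announce}
$\Van_m=1$ if and only if $m\geq3$. More precisely:

\textup{(i)} With announcements, the conclusion of Theorem~\ref{thm:opaque} holds for every $m\geq3$.

\textup{(ii)} Every two-state protocol, with or without announcements, has $v_H\leq2v_L$. Hence $\Van_2\leq\max\{1-p,\frac{1+p}2\}<1$.
\end{theorem}

Part (i) has the same proof as Theorem~\ref{thm:opaque}, with the announced trial protocol in place of the silent one. Example~\ref{ex:two}, with $q\to1$, shows that the factor $2$ in part (ii) cannot be lowered. The next result shows that the announcements in part (i) are needed.

\begin{theorem}\label{thm:three}
Every opaque protocol with at most three states has
\[
\max\{1-v_H,\,v_L\}\geq\frac1{32000\,\gamma^2}.
\]
Hence $\Vop_3<1$.
\end{theorem}

For the proof, we show that a nearly perfect protocol must devote one state to expiry. The sender in state $L$ can then imitate her state-$H$ strategy by privately inserting fictitious signals into her record. The receiver sees only a subsequence of that record, but two working states cannot exploit the difference.

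Table~\ref{tab:summary} summarizes the comparison.

\begin{table}[ht]
\centering\small
\begin{tabular}{|lll|}
\hline
\textbf{Structure} & \textbf{Sender observes} & \textbf{States needed for full learning}\\
Transparent & Signals and memory & No finite number \citep{LM}\\
Opaque & Signals & At least 4, at most 9\\
Announcements & Signals and chosen messages & Exactly 3\\
\hline
\end{tabular}
\caption{Memory requirements under the three information structures.}
\label{tab:summary}
\end{table}

The non-strategic value with $k$ states is $\Vtr_{k+1}$ \citep{LM}, which is below one. The comparison with that benchmark is therefore reversed.

\begin{corollary}
Against a strategic sender, nine opaque states, or three states with announcements, give the receiver a strictly higher value than any finite number of states gives him in the non-strategic benchmark of \citet{HC}.
\end{corollary}

Full learning does not depend on the binary structure. Let $\Theta$ be any finite set of states of nature, with distinct full-support signal distributions. Let the receiver have finitely many actions and a preferred action $a^*(\theta)$ in each state. The sender's utility $u(a,\theta)$ is arbitrary, except that she ranks a \emph{status quo} $a_0$ last: $u(a_0,\theta)=0<u(a,\theta)$ for all $a\neq a_0$ and all $\theta$.

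\begin{theorem}\label{thm:general}
In this environment, for every $\varepsilon>0$, there are an opaque protocol with $3|\Theta|+6$ states and a protocol with announcements and $|\Theta|+2$ states that have the following property. A best response exists, and under every best response the receiver chooses $a^*(\theta)$ with probability at least $1-\varepsilon$ in every state $\theta$.
\end{theorem}

The additional device is one extra label that prescribes the status quo. It is drawn most often and fails fastest. Short trials therefore give the sender her worst outcome, and long trials give the receiver his best.

\section{Implications for Belief Updating and Behavior}

In the transparent game, optimal design leads to irreversible decisions. In the learning region with $m\geq4$, identical receivers who see the same signals also disagree with a probability that does not vanish \citep[Section~6]{LM}. Both predictions depend on the sender's information.

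\begin{corollary}
\textup{(i)} A protocol that approves with positive probability only in absorbing states has $U\leq\Vtr_m$ under every information structure.

\textup{(ii)} Two independent copies of the protocol in Theorem~\ref{thm:opaque} that read the same signals, and are stopped by the same best response, disagree with probability at most $2\varepsilon$.
\end{corollary}

\begin{proof}
In (i), $a(m_t)$ is nondecreasing in $t$. Thus $v_\theta=\lim_t\E^\theta a(m_t)$ whatever the sender observes, and $U$ is the same as in the transparent game. In (ii), disagreement requires at least one copy to be wrong.
\end{proof}

Part (i) covers every parsimonious protocol in the sense of \citet{LM}. To gain from privacy, the receiver must be willing to approve from a state that he may later leave. In the transparent game such a state invites the sender to wait for it. When she cannot see it, she must infer it from the evidence, and this inference is what the receiver exploits.

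\section{Discussion of Assumptions}

\textbf{The Sender's Information.} The sender need not know $\theta$. An uninformed sender can follow the state-$H$ strategy and earn $p-o(1)$, while Proposition~\ref{prop:deter} limits approval in state $L$ under any strategy. Her best response must then obtain approval in state $H$ with probability near one, once $\epsilon$ is small and $n$ is large. At the other extreme, Lemma~\ref{lem:max} bounds a supremum over all dates. Theorem~\ref{thm:opaque} therefore also holds if she foresees the whole signal sequence.

\textbf{Discounting.} As in \citet{LM}, time is free, and the optimum is approached by letting transition probabilities vanish. The silent protocol relies on this heavily, since the strategy we construct waits a time exponential in $n^6$. With announcements, the corresponding wait is of order $1/\eta$ for a given accuracy. We make no claim about a fixed discount factor.

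\textbf{Small Memories.} We have not computed $\Vop_m$ for $2\leq m\leq8$, nor $\Van_2$. In particular, the least $m$ with $\Vop_m=1$ remains open within the range $4\leq m\leq9$, and it may depend on the signal structure.

\appendix
\bigskip
\begin{center}{\Large\textbf{Appendix: Omitted Proofs}}\end{center}

\section{Proofs of Lemmas \ref{lem:weights} and \ref{lem:max}}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
In the announced protocol, let $I$ consist of the periods after the last announced restart, or of all past periods if there was none. The label drawn at the start of $I$ is independent of the earlier history. Given the signals, it equals $b$ and produces silence throughout $I$ with probability $\omega_b\phi_b(I)^\eta$. By Bayes' rule, $P_t(b)$ is proportional to this number.

In the silent protocol, fix the signals. A path of the core that is in $z_b$ at time $t$ has a last opening, on some signal $s_{t_1}$, and a last closing, on some signal $s_{t_2}$, with $t_1<t_2\leq t-1$. Put $I=\{t_1+1,\ldots,t_2\}$. The total probability of the paths with these dates is the product of five factors:
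\begin{enumerate}
\item the probability that some trial opens on $s_{t_1}$;
\item the probability $\omega_b$ that its label is $b$;
\item the probability $\phi_b(I)^\eta$ that there is no failure during $I$;
\item the probability that the moves in (iii), run without failures from the unprimed trial state, close the trial exactly on $s_{t_2}$;
\item the probability $(1-\rho)^{t-1-t_2}$ that the verdict persists.
\end{enumerate}
The first, fourth, and fifth factors do not depend on $b$. Let $\alpha_I$ be their product, and set $\alpha_I=0$ for all other intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Call the supremum $\Xi$. For a given interval, the factor $(1-\delta)^t$ is largest when $t$ immediately follows the interval. Since $1/(2\eta)\geq1$,
\[
\Xi^{1/(2\eta)}\leq\sum_{0\leq t_1\leq t_2}(1-\delta)^{t_2}\,\xi(\{t_1,\ldots,t_2-1\})^{1/2}.
\]
By independence and the hypothesis, each square root has expectation at most one. Hence $\E^\theta\Xi^{1/(2\eta)}\leq\sum_{t\geq0}(t+1)(1-\delta)^t=\delta^{-2}$. Jensen's inequality gives $\E^\theta\Xi\leq\delta^{-4\eta}$, and $4\eta\ln(1/\delta)=4/\sqrt n$.
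\end{proof}

\section{Proof of Proposition \ref{prop:obtain}}

Fix positive integers $K$ and $N$. Throughout, $o(1)$ refers to $n\to\infty$ with $K$ and $N$ fixed. Put $w_b=\omega_be^{-Kc_b}$ and $w=\sum_bw_b\in(0,1)$. Since $\sum_s\pi^\theta(s)\phi_b(s)^\eta=1-\eta c_b+O(\eta^2)$,
\begin{equation}\label{eq:survive}
\Bigl(\sum_s\pi^\theta(s)\phi_b(s)^\eta\Bigr)^{Kn^7}=e^{-Kc_b}+o(1).
\end{equation}
For each protocol we construct a stopping rule $\tau$ such that
\begin{equation}\label{eq:goal}
\delta\,\E^\theta\tau=o(1)
\qquad\text{and}\qquad
\E^\theta P_\tau(b^*)\geq\frac{w_{b^*}}{w}\bigl(1-(1-w)^N\bigr)-o(1).
\end{equation}
This suffices. The probability \eqref{eq:end} is at least $\E^\theta P_\tau(b^*)-\delta\,\E^\theta\tau$, and the protocol does not depend on $K$ or $N$. We may therefore let $n\to\infty$, then $N\to\infty$, and then $K\to\infty$. In the last limit $w_{b^*}/w\to1$.

\subsection{The Announced Protocol}

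The sender stops as soon as $Kn^7$ consecutive periods pass without a restart. Successive draws of the label begin independent and identically distributed spells. By \eqref{eq:survive}, a spell has label $b$ and reaches this length with probability $w_b+o(1)$. Hence $\E^\theta\tau\leq Kn^7/(w+o(1))$, and the label at time $\tau$ is $b^*$ with probability $w_{b^*}/w+o(1)$. This gives \eqref{eq:goal}.

\subsection{The Silent Protocol}

Divide time into consecutive \emph{epochs} of length $W=n^9+N(2n^6+Kn^7)$. An epoch consists of a \emph{free segment} of $n^9$ periods followed by $N$ \emph{rounds}. A round consists of an \emph{$l$-segment} of $n^6$ periods, a free segment of $Kn^7$ periods, and an \emph{$h$-segment} of $n^6$ periods. Call an epoch \emph{good} if its $l$-segments contain only $l$ and its $h$-segments contain only $h$.

The sender stops at the end of the first good epoch. Epochs are good independently, each with probability at least $\underline\pi^{2Nn^6}$. Therefore
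\[
\delta\,\E^\theta\tau\leq\exp(-n^{13/2})\,W\,\underline\pi^{-2Nn^6}=o(1).
\]

Condition on the index of the first good epoch and on the state of the core at its start. Goodness does not restrict the free segments. Their signals remain i.i.d.\ with law $\pi^\theta$, and the core's own randomization is unaffected. We analyze this epoch from an arbitrary starting state, taking $n$ large enough that $Kn^7\leq n^9$.

\medskip\noindent\emph{Step 1: a free segment contains an opening or a closing with probability $o(1)$.}
Let $\chi_r$ be the probability that the core is in a primed state ($o'$ or some $y_b'$) after $r$ periods of the segment. A primed state is followed by an unprimed one with probability at least $\underline\pi$. An unprimed state is followed by a primed one with probability at most $\mu$. Thus $\chi_{r+1}\leq(1-\underline\pi)\chi_r+\mu$, which gives $\chi_r\leq(1-\underline\pi)^r+\mu/\underline\pi$. Openings and closings occur only from primed states, with probability at most $\mu$ per period. Their expected number is therefore at most
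\[
\mu\sum_{r<n^9}\chi_r\leq\frac{\mu+\mu^2n^9}{\underline\pi}\leq\frac{2}{n\underline\pi}.
\]

\medskip\noindent\emph{Step 2: the first free segment ends in an idle state with probability $1-o(1)$.}
For large $n$, we have $1-\phi_b(s)^\eta\geq\rho$ for all $b$ and $s$. Every trial or verdict state then moves to $o$ with probability at least $\rho$ in each period. The core avoids the idle states throughout the segment with probability at most $(1-\rho)^{n^9}\leq e^{-n}$. Once idle, it remains idle unless a trial opens, and Step 1 applies.

\medskip\noindent\emph{Step 3: a round that starts in an idle state ends in $z_b$ with probability $w_b+o(1)$, and in an idle state with probability $1-w+o(1)$.}
In the $l$-segment, an opening requires at most two successes in $n^6$ attempts of probability $\mu$, and $\mu n^6\to\infty$. A failure within the segment has probability $O(\eta n^6)=o(1)$, and no closing is possible. So the segment ends in $y_b$ with probability $\omega_b+o(1)$.

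Now consider the free segment, starting from $y_b$. By \eqref{eq:survive} and Step 1, it ends in $\{y_b,y_b'\}$ with probability $e^{-Kc_b}+o(1)$, and in an idle state with probability $1-e^{-Kc_b}+o(1)$.

In the $h$-segment, an idle core remains idle. A trial in progress closes with probability $1-o(1)$, by the same calculation as for opening. The resulting verdict lasts to the end of the segment with probability at least $1-\rho n^6=1-o(1)$.

\medskip\noindent\emph{Step 4: conclusion.}
A round that starts in $z_b$ stays there with probability at least $1-\rho(2n^6+Kn^7)=1-o(1)$. Combining this with Steps 2 and 3 over the $N$ rounds, the epoch ends in $z_{b^*}$ with probability
\[
\sum_{r=0}^{N-1}(1-w)^r\,w_{b^*}+o(1)=\frac{w_{b^*}}w\bigl(1-(1-w)^N\bigr)+o(1),
\]
uniformly in the starting state. This proves \eqref{eq:goal}. \qed

\section{Proofs of Theorem \ref{thm:announce}(ii) and Theorem \ref{thm:three}}

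Fix $f$ and $a$. Write $v_\theta[x]$ for the sender's value when the initial distribution is $x\in\Delta(M)$ and there is no initial message. Write $v_\theta[k]$ when $x$ is concentrated on state $k$. The payoff of any fixed stopping rule is linear in $x$, with coefficients in $[0,1]$. Hence $v_\theta[\cdot]$ is continuous, and
\begin{equation}\label{eq:linear}
\max_k x(k)\,v_\theta[k]\leq v_\theta[x]\leq\sum_kx(k)\,v_\theta[k].
\end{equation}

\begin{lemma}\label{lem:floor}
With or without announcements, $v_L[x]\geq\underline v:=\min_{x'}v_H[x']$ for every $x$.
\end{lemma}

\begin{proof}
Assume $\underline v>0$ and fix $0<\epsilon<\underline v/2$. The state-$H$ values with horizon $T$ are continuous in the initial distribution and increase to $v_H[\cdot]$. By Dini's theorem, there is a $T$ for which they are at least $\underline v-\epsilon$ everywhere.

Let $A_t$ be the sender's conditional expectation of $a(m_t)$. As a function of her history it does not depend on $\theta$, and it is at most one. From any belief about the memory, therefore, $A_t$ reaches $\underline v-2\epsilon$ within $T$ periods with probability at least $\epsilon$ under $H$. Under $L$, this probability is at least $\epsilon\bar\ell^{-T}$. Repeating the argument on successive blocks of $T$ periods, $A_t$ reaches $\underline v-2\epsilon$ almost surely under $L$. Stopping then, and truncating at a large date, shows that $v_L[x]\geq\underline v-2\epsilon$. Let $\epsilon\to0$.
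\end{proof}

\subsection{Two States}

It suffices to prove $v_H\leq2v_L$ conditional on each initial message, so let the initial distribution be $x$. Name the states $0$ and $1$ so that $a(0)\leq a(1)$. If $a(1)=0$ there is nothing to prove. Otherwise rescale $a$ so that $a(1)=1$. Then $v_H[1]=1$. Put $\nu=v_H[0]$.

By \eqref{eq:linear}, every $x'$ has $v_H[x']\geq\max\{x'(1),x'(0)\nu\}\geq\nu/(1+\nu)$. Lemma~\ref{lem:floor} and the option of stopping at once give
\[
v_L[x]\geq k:=\max\Bigl\{x(1),\frac{\nu}{1+\nu}\Bigr\}.
\]
If $k\geq\frac12$, then $v_H[x]\leq1\leq2k$. Otherwise $x(1)\leq k$ and $\nu\leq k/(1-k)$, so
\[
v_H[x]\leq x(1)+(1-x(1))\nu\leq k+(1-k)\nu\leq2k.
\]
Finally, $U\leq p\min\{1,2v_L\}+(1-p)(1-v_L)$, which is largest at $v_L=0$ or $v_L=\frac12$. \qed

\subsection{Three Opaque States}

Add unreachable states if necessary, so that $m=3$. Let $\epsilon=\max\{1-v_H,v_L\}$. We may assume $\epsilon\leq1/200$.

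\medskip\noindent\emph{Step 1: the roles of the states.}
By Lemma~\ref{lem:floor} and \eqref{eq:linear}, $\epsilon\geq\frac13\min_kv_H[k]$. So some state $d$ has $v_H[d]\leq3\epsilon$. Some state $j$ has $a(j)\geq1-\epsilon$, and $j\neq d$ because $v_H[j]\geq a(j)$. Call the third state $i$.

Stopping at once shows that $g(j)a(j)\leq\epsilon$, so $g(j)\leq2\epsilon$. Then \eqref{eq:linear} gives $g(i)v_H[i]\geq1-6\epsilon$. Consequently $g(i)\geq\frac12$, and
\[
v_H[i]\geq1-6\epsilon,\qquad a(i)\leq v_L[i]\leq2\epsilon .
\]

From now on, start the memory in $i$, and call it \emph{alive} until it first visits $d$. Let $F_s$ be the restriction of the transition matrix for signal $s$ to $\{i,j\}$. Let $x_t(i)$ and $x_t(j)$ be the probabilities, given the signals, that the memory is alive and in $i$ or $j$. Then $x_0=(1,0)$ and $x_{t+1}=x_tF_{s_t}$.

Under $H$, paths that visit $d$ contribute at most $v_H[d]$ to the payoff of a stopping rule, because what remains of the rule after the first visit is again a stopping rule. Thus $\E^Ha(m_\tau)\leq\E^Hx_\tau(j)+5\epsilon$. As $11\epsilon<0.1$, there is a bounded $\tau$ with
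\begin{equation}\label{eq:Hgood}
\E^Hx_\tau(j)\geq0.9 .
\end{equation}
Under $L$, every stopping rule leaves the memory alive in $j$ with probability at most $v_L[i]/a(j)\leq4\epsilon$.

\medskip\noindent\emph{Step 2: lifetimes.}
Put $p^\theta_{kk'}=\sum_s\pi^\theta(s)f(k,s)(k')$. Starting from $i$, the probability of reaching $d$ before next being in $i$ is
\[
\beta_\theta=p^\theta_{id}+p^\theta_{ij}\,\frac{p^\theta_{jd}}{p^\theta_{jd}+p^\theta_{ji}},
\]
where the fraction is zero if its denominator is. Since $\underline\ell\,p^L_{kk'}\leq p^H_{kk'}\leq\bar\ell\,p^L_{kk'}$, we have
\begin{equation}\label{eq:beta}
\underline\ell\,\beta_L\leq\gamma\,\beta_H .
\end{equation}

Let $\sigma$ be the first date with $x_t(j)\geq\frac14$. We claim that some integer $T$ satisfies
\begin{equation}\label{eq:T}
T\beta_H\leq10\qquad\text{and}\qquad{\Pr}^H(\sigma\leq T)\geq0.4 .
\end{equation}
By \eqref{eq:Hgood}, the event $G=\{x_\tau(j)\geq\frac12\}$ has probability at least $0.8$ under $H$, and $\sigma\leq\tau$ on $G$. If $\beta_H=0$, take $T$ to be a bound on $\tau$. Otherwise, note that $x_t(i)+x_t(j)$ is nonincreasing in $t$. On $G$ we therefore have $x_t(i)\geq\frac14$ for all $t<\sigma$, so
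\[
\E^H[\sigma\mathbf 1_G]\leq4\,\E^H\sum_tx_t(i)\leq4/\beta_H .
\]
Markov's inequality gives \eqref{eq:T} with $T=\lfloor10/\beta_H\rfloor$.

\medskip\noindent\emph{Step 3: imitation in state $L$.}
Put $\lambda=1/(100\gamma)$ and
\[
r(s)=\lambda\,\underline\ell\,\pi^L(s)/\pi^H(s)\in[\lambda/\gamma,\lambda].
\]
The sender builds a private record, one entry per step. With probability $\lambda\underline\ell$, she generates a real signal and records it. Otherwise she generates nothing and records a fictitious signal, equal to $s$ with probability $\pi^H(s)(1-r(s))/(1-\lambda\underline\ell)$.

The record $s_0,s_1,\ldots$ is i.i.d.\ with law $\pi^H$. Given the record, its entries are real independently, with probabilities $r(s_t)$. Compute $x_t$ and $\sigma$ from the record. Given the record, the actual memory is alive in $i$ or $j$ after $t$ steps with probabilities $\hat x_t$, where
\[
\hat x_0=(1,0),\qquad \hat x_{t+1}=(1-r(s_t))\,\hat x_t+r(s_t)\,\hat x_tF_{s_t}.
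\]

At any step, a memory alive in $i$ begins an excursion that reaches $d$ before returning with probability $\lambda\underline\ell\beta_L$. By \eqref{eq:beta} and \eqref{eq:T}, the memory has visited $d$ by step $T$ with probability at most $T\lambda\gamma\beta_H\leq0.1$. Hence $\hat x_T(i)+\hat x_T(j)<\frac12$ with probability at most $0.2$. With probability at least $0.2$, therefore, both $\sigma\leq T$ and $\hat x_t(i)+\hat x_t(j)\geq\frac12$ for all $t\leq T$.

On this event, $\hat x_t(j)\geq\lambda/(16\gamma)$ for some $t\leq T$. Suppose not. Then $\hat x_t(i)\geq\frac14$ for all $t\leq T$, and
\[
\hat x_{t+1}(j)\geq\hat x_t(j)F_{s_t}(j,j)+\frac{\lambda}{4\gamma}F_{s_t}(i,j),
\qquad
x_{t+1}(j)\leq x_t(j)F_{s_t}(j,j)+F_{s_t}(i,j).
\]
By induction, $\hat x_t(j)\geq\frac{\lambda}{4\gamma}x_t(j)$ for all $t\leq T$. Taking $t=\sigma$ gives a contradiction.

Let the sender stop at the first step with $\hat x_t(j)\geq\lambda/(16\gamma)$, or at step $T$ if there is none. This rule uses only the real signals and her private randomization. It leaves the memory alive in $j$ with probability at least $0.2\,\lambda/(16\gamma)=1/(8000\gamma^2)$. By Step 1, $4\epsilon\geq1/(8000\gamma^2)$. \qed

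\section{Proof of Theorem \ref{thm:general}}

Lemmas~\ref{lem:weights} and~\ref{lem:max}, Proposition~\ref{prop:obtain}, and the existence of best responses did not use the number of states of nature. Assume $|\Theta|\geq2$, since the other case is trivial. Use either trial protocol with
\[
B=\Theta\cup\{0\},\qquad \phi_\theta=\pi^\theta,\qquad \phi_0\equiv\underline\pi/2,\qquad \omega_\theta=\epsilon\,\omega_0\quad(\theta\in\Theta).
\]
State $z_\theta$ prescribes $a^*(\theta)$, and every other state prescribes $a_0$. The state counts are as claimed.

For distinct $\theta,b\in\Theta$, put $\xi_{b\theta}=\phi_b/(\phi_0^{\lambda}\phi_\theta^{1-\lambda})$. At $\lambda=0$,
\[
\sum_s\pi^\theta(s)\,\xi_{b\theta}(s)^{1/2}=\sum_s\sqrt{\pi^\theta(s)\pi^b(s)}<1 .
\]
Fix $\lambda\in(0,1)$ small enough that the left side is at most one for all such pairs. This choice does not depend on $\epsilon$ or $n$. For every interval $I$,
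\begin{align*}
\omega_b\phi_b(I)^\eta
&=\epsilon^\lambda\,\xi_{b\theta}(I)^\eta\,\bigl(\omega_0\phi_0(I)^\eta\bigr)^\lambda\bigl(\omega_\theta\phi_\theta(I)^\eta\bigr)^{1-\lambda}\\
&\leq\epsilon^\lambda\,\xi_{b\theta}(I)^\eta\,\bigl(\omega_0\phi_0(I)^\eta+\omega_\theta\phi_\theta(I)^\eta\bigr).
\end{align*}
Since $P_t(0)+P_t(\theta)\leq1$, Lemma~\ref{lem:weights} gives $P_t(b)\leq\epsilon^\lambda\max_I\xi_{b\theta}(I)^\eta$. By \eqref{eq:end} and Lemma~\ref{lem:max}, under any strategy in state $\theta$, the game ends in some $z_b$ with $b\in\Theta\setminus\{\theta\}$ with probability at most
\[
\zeta=|\Theta|\,\epsilon^\lambda e^{4/\sqrt n}.
\]

If $a^*(\theta)=a_0$, the receiver therefore errs with probability at most $\zeta$. Otherwise, put $u^*=u(a^*(\theta),\theta)>0$ and $\bar u=\max_au(a,\theta)$. Label $\theta$ uniquely minimizes $c_b$, by positivity of relative entropy and because $\phi_0<\phi_\theta$. By Proposition~\ref{prop:obtain}, the sender's value is at least $u^*(1-o(1))$. If a best response ends the game in $z_\theta$ with probability $Q$, its payoff is at most $u^*Q+\bar u\zeta$. Hence $Q\geq1-o(1)-\bar u\zeta/u^*$. Choosing $\epsilon$ small and then $n$ large completes the proof. \qed

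\end{document}
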